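\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ram}{\mathrm{Ram}}
\DeclareMathOperator{\sid}{sid}
\DeclareMathOperator{\emb}{emb}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The list-Ramsey threshold with many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

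\begin{document}

\begin{abstract}
Kuperwasser and Samotij proved that, for every finite family $\cF$ with $m_2(\cF)>1$, the random graph $G_{n,p}$ becomes $r$-list-Ramsey for $\cF$ between $p=c_0n^{-1/m_2(\cF)}$ and $p=c_1n^{-1/m_2(\cF)}$, for some constants depending on $\cF$ and $r$. We determine, for every such family, how these constants grow with $r$: either both are polynomial or both are exponential, according to an explicit criterion.

For strictly $2$-balanced bipartite graphs, we find the exact exponent of the polynomial. For cliques and odd cycles, we find the exponential rate up to an absolute factor. It follows that, for every finite family of non-bipartite graphs and all large $r$, the random graph becomes list-Ramsey well before it becomes Ramsey.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cF$ be a family of graphs and let $r\ge2$. A graph $G$ is \emph{$r$-Ramsey} for $\cF$, written $G\in\Ram(\cF,r)$, if in every $r$-colouring of its edges some colour class contains a member of $\cF$. It is \emph{$r$-list-Ramsey} for $\cF$, written $G\in\Ram_\ell(\cF,r)$, if one can give each edge a list of $r$ colours so that the same holds for every colouring from these lists. The latter notion goes back to Alon, Buci\'c, Kalvari, Kuperwasser, and Szab\'o~\cite{ABKKS}.

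The \emph{$2$-density} $m_2(F)$ of a graph $F$ is the maximum of $(e_J-1)/(v_J-2)$ over all $J\subseteq F$ with $v_J\ge3$. We call $F$ \emph{$2$-balanced} if $J=F$ attains the maximum and \emph{strictly $2$-balanced} if no other subgraph does. R\"odl and Ruci\'nski~\cite{RR} proved that, when $F$ contains a cycle, the random graph $G_{n,p}$ becomes $r$-Ramsey for $F$ at $p=\Theta(n^{-1/m_2(F)})$. Kuperwasser and Samotij extended this to lists and to families. Put $m_2(\cF)\coloneqq\min_{F\in\cF}m_2(F)$.

\begin{thm}[Kuperwasser--Samotij~\cite{KS}]\label{thm:KS}
For every $r\ge2$ and every finite family $\cF$ with $m_2(\cF)>1$, there exist $c_0,c_1>0$ with
\[
\lim_{n\to\infty}\Pr\big(G_{n,p}\in\Ram_\ell(\cF,r)\big)=
\begin{cases}
0&\text{if } p\le c_0n^{-1/m_2(\cF)},\\
1&\text{if } p\ge c_1n^{-1/m_2(\cF)}.
\end{cases}
\]
\end{thm}

The order of magnitude of the threshold is now also known for asymmetric Ramsey properties~\cite{BHH,CMSW,KSW,MNS}, and the usual Ramsey threshold is known to be sharp for a class of graphs that includes cliques and cycles~\cite{FKSS}. These results do not describe the effect of the number of colours, which is hidden in the constants. Let $c_0(\cF,r)$ be the supremum of all $c_0$, and $c_1(\cF,r)$ the infimum of all $c_1$, for which Theorem~\ref{thm:KS} holds. The proof in~\cite{KS} reduces the $0$-statement to $r=2$, so its lower bound does not grow with $r$. Its upper bound is inherited from the usual Ramsey property and, as we shall see, is necessarily superexponential for non-bipartite graphs.

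Our main result determines the order of magnitude of $\log c_0(\cF,r)$ and $\log c_1(\cF,r)$ for every family in Theorem~\ref{thm:KS}. The answer depends on the following subgraph.

\begin{dfn}[Critical part]
A subgraph $J\subseteq F$ with $v_J\ge3$ is \emph{critical} if $(e_J-1)/(v_J-2)=m_2(F)$. The \emph{critical part} $F^*$ is the union of all critical subgraphs of $F$.
\end{dfn}

\begin{thm}[The dichotomy]\label{thm:main}
Let $\cF$ be a finite family with $m_2(\cF)>1$ and let $\cF_0\coloneqq\{F\in\cF: m_2(F)=m_2(\cF)\}$. There are $\kappa,K>0$, depending only on $\cF$, such that the following holds for all $r\ge2$.
\begin{enumerate}[label=(\alph*)]
\item\label{item:poly} If $F^*$ is bipartite for some $F\in\cF_0$, then $\kappa r\le c_0(\cF,r)\le c_1(\cF,r)\le r^K$.
\item\label{item:exp} Otherwise, $\kappa e^{\kappa r}\le c_0(\cF,r)\le c_1(\cF,r)\le e^{Kr}$.
\end{enumerate}
Moreover, $c_1(\cF,r)\le(\chi(F)-1+o(1))^r$ as $r\to\infty$, for each $F\in\cF_0$.
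\end{thm}

For comparison, the least $n$ with $K_n\in\Ram_\ell(F,r)$ is exponential in $r$ precisely when $F$ is not bipartite, by~\cite{ABKKS} and the work of Fox, He, Luo, and Xu~\cite{FHLX}. The criterion for random graphs is different.

\begin{example}
The disjoint union of $K_{4,4}$ and $K_3$ is not bipartite, but its critical part is $K_{4,4}$, so the growth is polynomial. Now start with a triangle and glue a separate copy of $K_{4,4}$ along each of its edges. The only critical subgraphs of the resulting graph are these three copies, and each is bipartite. Their union is not, so the growth is exponential. Thus the customary passage to a strictly $2$-balanced subgraph can change the answer.
\end{example}

For a single strictly $2$-balanced graph, we can be more precise. Write $\hom(F,W)$ for the homomorphism density of $F$ in a graphon $W$. The \emph{Sidorenko exponent} $\sid(F)$ of a bipartite graph $F$ is the least $s$ such that $\hom(F,W)\ge\hom(K_2,W)^s$ for all $W$; see~\cite{BRRW,Sto}. It is finite and at least $e_F$. It equals $e_F$ for even cycles and complete bipartite graphs, among many others, although a counterexample to Sidorenko's conjecture that it always does was recently announced~\cite{OAI}.

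\begin{thm}[Bipartite graphs]\label{thm:bipartite}
Let $F$ be a strictly $2$-balanced bipartite graph with $m_2(F)>1$. As $r\to\infty$, both $c_0(F,r)$ and $c_1(F,r)$ are equal to
\[
r^{\frac{\sid(F)-1}{e_F-1}+o(1)}.
\]
If $\sid(F)=e_F$, then both lie between $\Omega(r)$ and $O\big(r(\log r)^{1/(e_F-1)}\big)$.
\end{thm}

In the exponential case, define
\[
\gamma_0(F)\coloneqq\liminf_{r\to\infty}\frac{\log c_0(F,r)}{r}
\qquad\text{and}\qquad
\gamma_1(F)\coloneqq\limsup_{r\to\infty}\frac{\log c_1(F,r)}{r}.
\]
Theorem~\ref{thm:main} might suggest that these rates equal $\log(\chi(F)-1)$. This is false both for large cliques and for long odd cycles.

\begin{thm}[Exponential rates]\label{thm:rates}
Every strictly $2$-balanced graph $F$ with $m_2(F)>1$ satisfies $\gamma_1(F)\le e_F/(e_F-1)$. Further, there are absolute constants $\kappa,K>0$ such that, for all $s\ge3$ and all odd $k\ge3$,
\[
\kappa\le\gamma_0(K_s)\le\gamma_1(K_s)\le\frac32
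\qquad\text{and}\qquad
\frac{\kappa\log k}{k}\le\gamma_0(C_k)\le\gamma_1(C_k)\le\frac{K\log k}{k}.
\]
\end{thm}

\begin{remark}
We do not determine the exact rate for any non-bipartite graph, nor do we show that $\gamma_0=\gamma_1$. We also leave open whether $c_0(\cF,r)=c_1(\cF,r)$ for fixed $r$.
\end{remark}

\subsection{Corollaries and applications}

The Ramsey and list-Ramsey thresholds have the same order of magnitude in $n$, so it is natural to ask whether they are asymptotically equal. In general, they are not.

\begin{cor}
Let $\cF$ be a finite family of non-bipartite graphs and let $B\ge\max_{F\in\cF}\chi(F)$. If $r$ is sufficiently large and $p=B^rn^{-1/m_2(\cF)}$, then a.a.s.\ $G_{n,p}\in\Ram_\ell(\cF,r)\setminus\Ram(\cF,r)$.
\end{cor}

\begin{proof}
The graph is a.a.s.\ list-Ramsey by Theorem~\ref{thm:main}. Let $m=m(r)$ be the largest integer such that $K_m$ has an $(r-2)$-colouring with no monochromatic odd cycle of length at most $\max_{F\in\cF}v_F$. Steiner~\cite{Ste}, extending a result of OpenAI for triangles, proved that $m^{1/r}\to\infty$. Split the vertices of $G_{n,p}$ evenly into $m$ parts and colour the edges between parts according to such a colouring. No member of $\cF$ appears in these colours. For large $r$, the ratio $p/(n/m)^{-1/m_2(\cF)}$ is an arbitrarily small constant. By Theorem~\ref{thm:KS}, we can a.a.s.\ colour the edges inside the parts with the two remaining colours while avoiding a strictly $2$-balanced, and hence connected, critical subgraph of each $F\in\cF$.
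\end{proof}

\subsection{Organisation of the paper}

Section~\ref{sec:outline} describes the strategy and states two key lemmas. The first is proved in Section~\ref{sec:pruning} and gives all our lower bounds in Section~\ref{sec:zero}. Section~\ref{sec:one} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:mult} proves the second lemma and deduces the upper bounds in Theorems~\ref{thm:bipartite} and~\ref{thm:rates}.

\section{Outline of the proof}\label{sec:outline}

Throughout, $t\coloneqq m_2(\cF)>1$ and $\sigma\coloneqq n^{-1/t}$. In statements about random graphs, all parameters, including $r$, are fixed and $n\to\infty$. An \emph{embedding} is an injective homomorphism. For a graph $J$ with at least two vertices, let
\begin{equation}\label{eq:rho}
\rho(J)\coloneqq e_J-1-t(v_J-2),\qquad\text{so that}\qquad n^{v_J}\sigma^{e_J}=n^2\sigma\cdot n^{-\rho(J)/t}.
\end{equation}
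If $m_2(H)\le t$ and $p=\Theta(\sigma)$, then a.a.s.\ $H$ has $(1+o(1))n^{v_H}p^{e_H}$ embeddings into $G_{n,p}$, by Chebyshev's inequality. We will also use the estimate
\begin{equation}\label{eq:sum}
\sum_{m\le y}\frac{x^m}{m!}\le\Big(\frac{ex}{y}\Big)^y\qquad\text{for }x\ge y>0.
\end{equation}

\subsection{The $0$-statements}

We shrink each list at random to a sublist whose size does not depend on $r$, so that few copies can still become monochromatic. Let $\cJ$ be the family of all critical subgraphs of members of $\cF$ and let $k\coloneqq\max_{J\in\cJ}e_J$. Here and in Sections~\ref{sec:pruning} and~\ref{sec:zero}, a \emph{copy} is a subgraph of $K_n$ isomorphic to a member of $\cJ$.

\begin{dfn}
A \emph{$j$-pruning} of a list assignment $L$ on $K_n$ consists of $j$-element sublists $L'(e)\subseteq L(e)$ and a set of copies, called \emph{live}, with the following property. In every colouring from $L'$, each monochromatic member of $\cF$ contains a live copy.
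\end{dfn}

Unless stated otherwise, we declare a copy live when the sublists of its edges have a colour in common. This always yields a pruning.

\begin{dfn}
A \emph{string} is a sequence $J_1,\dots,J_b$ of copies with $2$-density exactly $t$ such that
\begin{itemize}
\item for $i>1$, the intersection of $J_i$ with $J_1\cup\dots\cup J_{i-1}$ consists of one edge of $J_{i-1}$ and its two endpoints;
\item $J_i$ and $J_{i'}$ are vertex-disjoint whenever $|i-i'|\ge3$.
\end{itemize}
Its \emph{size} is $\sum_i(e_{J_i}-1)$. It is \emph{live} if every $J_i$ is live.
\end{dfn}

\begin{lemma}[The Pruning Lemma]
There are an integer $j$ and a real $\kappa>0$, depending only on $\cF$, with the following property. Let $r\ge j$ and $A,\lambda>0$. Suppose that, for every $n$, each assignment of $r$-element lists to the edges of $K_n$ has a random $j$-pruning in which every string of size $m$ is live with probability at most $A\lambda^m$. Then $c_0(\cF,r)\ge\kappa/\lambda$.
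\end{lemma}

The proof is a weighted version of the exploration argument in~\cite{KS}, which in turn builds on~\cite{NS,RR}. The weights do not depend on the lists, so one first-moment calculation handles all list assignments.

\subsection{The $1$-statements}

As in~\cite{ABKKS}, we draw the lists at random from a palette $[u]$ and use containers. Together with the union bound of Nenadov and Steger~\cite{NS}, this gives the exponential upper bound. The polynomial bound is harder when $F^*$ is bipartite but $F$ is not. In that case, all but a $2^{-r}$-proportion of the edges can be coloured with bipartite colour classes, so we must exploit exponentially rare lists. The usual containers are too numerous for this. We construct a family of only $\exp(o(n^2\sigma))$ containers, using the slack in the edges outside $F^*$.

For strictly $2$-balanced graphs, we obtain better bounds by a reduction to a dense problem. A \emph{$(u,r)$-profile} is a sequence of symmetric matrices $W_1,\dots,W_u\in[0,1]^{M\times M}$, for some $M$, such that
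\begin{equation}\label{eq:profile}
\sum_{c\in T}W_c(i,i')\ge\frac13\binom{|T|}{r}\binom ur^{-1}\qquad\text{for all $T\subseteq[u]$ and $i,i'\in[M]$.}
\end{equation}
We view these matrices as graphons.

\begin{lemma}[The Multiplicity Lemma]
For every strictly $2$-balanced graph $F$ with $m_2(F)>1$, there is a $K$ with the following property. If $u\ge r\ge2$ and every $(u,r)$-profile satisfies $\sum_c\hom(F,W_c)\ge\omega>0$, then
\[
c_1(F,r)^{e_F-1}\le\frac{K\log u}{\omega}.
\]
\end{lemma}

\section{Proof of the Pruning Lemma}\label{sec:pruning}

Each $J\in\cJ$ is $2$-balanced with $m_2(J)\ge t$. Hence
\begin{equation}\label{eq:balanced}
\rho(J)\ge0\qquad\text{and}\qquad\rho(J')\le\rho(J)\quad\text{for all $J'\subseteq J$ with $v_{J'}\ge2$.}
\end{equation}
Deleting a vertex of degree at most one increases $\rho$ by at least $t-1$, so $\delta(J)\ge2$. Let $\eta>0$ be the minimum of $t-1$ and all positive values of $\rho$ on $\cJ$. Set
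\[
\Gamma\coloneqq\lceil3t/\eta\rceil,\qquad j\coloneqq k\Gamma,\qquad\kappa\coloneqq(4e^3k^2|\cJ|)^{-1},\qquad p\coloneqq\kappa\sigma/\lambda.
\]
We may assume that $A\ge1$.

An \emph{exploration} is any run of the following procedure in $K_n$. It maintains a graph $S$ and an oriented edge $xy$ of $S$, called the \emph{root}. Initially, $S$ is a single edge. In each step, we add to $S$ a copy $J$ that contains $xy$ but no other edge of $S$ incident with $x$.
\begin{itemize}
\item The step is \emph{regular} if $\rho(J)=0$ and $V(J)\cap V(S)=\{x,y\}$. We then move the root to an edge $x'y'$ of $J$ such that $x'$ is a newly added vertex and $y'\ne y$. Such an edge exists because $\delta(J)\ge2$.
\item Otherwise, the step is \emph{degenerate} and the root stays in place.
\end{itemize}
We stop once there have been $\lceil\log n\rceil$ regular steps or $\Gamma$ degenerate steps.

From the second regular step on, both ends of the new root were introduced in the last two regular steps. Consequently, the copies added in regular steps form a string. If this string has size $m$, we give the exploration \emph{weight} $A\lambda^m$.

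\begin{claim}\label{claim:gain}
If a degenerate step adds $v'$ vertices and $e'$ edges, then $e'-tv'\ge\eta$.
\end{claim}

\begin{proof}
We have $e'-tv'=\rho(J)-\rho(J\cap S)$. If $J\cap S$ has two vertices, then $\rho(J\cap S)=0$ and, as the step is degenerate, $\rho(J)\ge\eta$. Otherwise, since $x$ has degree one in $J\cap S$, we get from~\eqref{eq:balanced} that
\[
\rho(J\cap S)=\rho\big((J\cap S)-x\big)+1-t\le\rho(J)-\eta.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:weight}
A.a.s.\ the explorations contained in $G_{n,p}$ have total weight less than one.
\end{claim}

\begin{proof}
We bound the expected total weight. There are at most $n^2$ initial roots and $(\log n)^{O(1)}$ patterns of regular and degenerate steps. A regular step is specified by a graph $J\in\cJ$, the two oriented edges of $J$ that serve as the old and the new root, and $v_J-2$ new vertices. Since
\[
n^{v_J-2}(p\lambda)^{e_J-1}=\kappa^{e_J-1}\le\kappa,
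\]
it contributes a factor of at most $4k^2|\cJ|\kappa=e^{-3}$. As $v_S=O(\log n)$, Claim~\ref{claim:gain} shows that a degenerate step contributes a factor of at most $(\log n)^{O(1)}n^{-\eta/t}$. The expectation is therefore at most
\[
n^2(\log n)^{O(1)}\big(e^{-3\log n}+n^{-\Gamma\eta/t}\big)=o(1).\qedhere
\]
\end{proof}

Let $G$ satisfy the conclusion of Claim~\ref{claim:weight} and suppose that some list assignment shows that $G\in\Ram_\ell(\cF,r)$. Extend it arbitrarily to $K_n$. By the union bound, it has a $j$-pruning in which no exploration contained in $G$ has a live string.

Every colouring of $G$ from the sublists $L'$ has a monochromatic live copy. Let $G'\subseteq G$ be minimal with this property. Given $e\in G'$, colour $G'-e$ without a monochromatic live copy. Each colour of $L'(e)$ must then complete one at $e$. Hence $e$ lies in $j$ live copies in $G'$, no two of which share another edge.

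We can now run an exploration in $G'$ using only live copies. Indeed, before each step, $x$ has degree at most $k\Gamma=j$ in $S$: it had degree at most $k$ when it was introduced, and fewer than $\Gamma$ steps have taken place since. So one of the $j$ live copies at $xy$ avoids all other edges of $S$ at $x$. The resulting exploration has a live string, a contradiction.\qed

\section{Proofs of the $0$-statements}\label{sec:zero}

By Theorem~\ref{thm:KS}, we may assume that $r$ is large. Call a random pruning \emph{local} if pairwise vertex-disjoint copies are live mutually independently. Suppose that, in a local pruning, each copy of $2$-density $t$ is live with probability at most $\beta\le1$. Looking at every third copy, we see that a string of size $m$ is live with probability at most $\beta^{m/(3k)}$. If every list assignment has such a pruning, then
\begin{equation}\label{eq:local}
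c_0(\cF,r)\ge\kappa\beta^{-1/(3k)}.
\end{equation}

\subsection{General families}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
For~\ref{item:poly}, choose the sublists uniformly and independently. Given the sublist of one of its edges, a copy $J$ is live with probability at most $j(j/r)^{e_J-1}$. Revealing a string copy by copy, we see that the Pruning Lemma applies with $\lambda=j^2/r$.

For~\ref{item:exp}, we follow~\cite{FHLX} and give each colour an independent, uniformly random bipartition of the vertices. Call an edge \emph{bad} if fewer than $j$ colours in its list separate its endpoints. This has probability at most $r^j2^{-r}$. Bad edges keep any $j$ colours, and all other edges keep $j$ colours that separate their endpoints. Declare a copy live if it has a bad edge or its $2$-density exceeds $t$.

To see that this is a pruning, suppose that some $F\in\cF$ appears in colour $c$. If $m_2(F)>t$, then all its critical subgraphs are live. Otherwise, $F^*$ is not bipartite, so it has an edge whose endpoints $c$ does not separate. This edge is bad and lies in a critical subgraph of $F$, which is thus live. The pruning is local, and~\eqref{eq:local} with $\beta=kr^j2^{-r}$ finishes the proof.
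\end{proof}

\subsection{Bipartite graphs}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:bipartite}]
The bound $\Omega(r)$ was proved above. Here $\cJ=\{F\}$ and $k=e_F$. Fix $1<s<\sid(F)$, a small $\eps>0$, and a large integer $B$. Some graphon $W$ satisfies $\hom(F,W)<\hom(K_2,W)^s$, and necessarily $0<\hom(K_2,W)<1$. A suitable tensor power $U$ of $W$ has edge density $d=\Theta(r^{\eps-1})$ and satisfies $\hom(F,U)\le d^s$.

For an oriented edge $ab$ of $F$, let $U_{ab}(x,y)$ be the density in $U$ of homomorphisms of $F-ab$ that send $a,b$ to $x,y$. Then $\int U\cdot U_{ab}\le d^s$. Obtain $U'$ from $U$ by setting it to zero wherever one of the $2k$ functions $U_{ab}$ exceeds $4kd^{s-1}$. By Markov's inequality, $U'$ has edge density at least $d/2$.

Each colour gives the vertices of $K_n$ independent random labels from the ground space of $U'$. It is then \emph{offered} to an edge whose ends have labels $x,y$ with probability $U'(x,y)$, independently. An edge is \emph{bad} if it is offered fewer than $j$ colours from its list, which has probability $\exp(-\Omega(r^\eps))$. Fix an order on the colours. A bad edge keeps the first $j$ colours of its list, and every other edge keeps the first $j$ offered ones.

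Reveal the labels and offers along a string of $B$ copies, starting with one edge of the first copy. Whenever we reach a copy, exactly one of its edges has been revealed. If this edge is not bad, then each colour in its sublist is offered to all the other edges of the copy with conditional probability at most $4kd^{s-1}$. Hence, for large $r$, the string is live with probability at most
\[
Bk\exp(-\Omega(r^\eps))+(4jkd^{s-1})^B\le\beta\coloneqq2(4jkd^{s-1})^B.
\]
A string of $b$ copies contains $\lfloor b/(B+2)\rfloor$ vertex-disjoint strings of $B$ copies, and these are live independently. The Pruning Lemma thus applies with $A=1/\beta$ and $\lambda^{k-1}=\beta^{1/(B+2)}$. It gives
\[
c_0(F,r)^{k-1}=\Omega\big(r^{(1-\eps)(s-1)B/(B+2)}\big).
\]
Finally, let $\eps\to0$, $s\to\sid(F)$, and $B\to\infty$.
\end{proof}

\subsection{Cliques and odd cycles}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:rates}]
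The rates are positive by the lower bound in Theorem~\ref{thm:main}\ref{item:exp}, so we may assume that $k$ and $s$ are large. In both constructions, each colour labels the vertices independently at random, and the labels at the ends of an edge determine the \emph{priority} of the colour on that edge. Each edge keeps the $j$ colours of highest priority in its list, with ties broken by a fixed order. This pruning is local.

To bound the probability that a given copy is live, fix the sublists of its edges and a colour $c$ common to them. There are at most $r^{jk+1}$ ways to do so. Condition on the labels given by $c$. Each edge of the copy has $r-j$ discarded colours, all different from $c$, and none of them may have higher priority than $c$ on this edge. Different colours behave independently.

\medskip\noindent\textit{Odd cycles.}
Let $x\coloneqq k^{-1/3}$ and use the labels $+$, $-$, and $0$ with probabilities $x$, $x$, and $1-2x$. The pair $\{+,-\}$ has priority $2$, the pair $\{0,0\}$ has priority $1$, and every other pair has priority $0$. An odd cycle cannot have priority $2$ everywhere, and edges of priorities $1$ and $2$ cannot meet. So either $c$ has priority $0$ on some edge of the cycle, or it has priority $1$ on all of them.

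In the first case, the discarded colours comply with probability at most $(4x)^{r-j}$. In the second, considering a maximum matching, they comply with probability at most $(1-2x^2)^{(r-j)(k-1)/2}\le(4x)^{r-j}$. By~\eqref{eq:local}, we get $\gamma_0(C_k)\ge\log(k^{1/3}/4)/(3k)$.

\medskip\noindent\textit{Cliques.}
We use random blow-ups of one pseudorandom graph, an idea from the study of multicolour and set-colouring Ramsey numbers; see~\cite{AR,ACMMM}. Let $M\coloneqq\lfloor2^{s/4}\rfloor$, $h\coloneqq\lceil s/2\rceil$, and $z\coloneqq127/128$. There is a graph $T$ on $[M]$ such that
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} every $h$ vertices span at least $s^2/20$ non-edges;
\item\label{T2} for each set $X$ with $|X|\le s$, at most $z^{|X|}M$ vertices have no neighbour in $X$.
\end{enumerate}
Indeed, take $T=G_{M,1/64}$. The probability that some $h$ vertices span at least $\frac12\binom h2$ edges is at most $M^h4^{-\binom h2}$, which tends to zero as $s\to\infty$. Property~\ref{T2} follows from Chernoff's inequality and the union bound, since $(63/64)^sM$ is exponential in $s$.

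The labels are uniform in $[M]$. Two labels have priority $2$ if they are adjacent in $T$, priority $0$ if they are equal, and priority $1$ otherwise. We claim that, for every nonempty $E\subseteq E(K_s)$, a given colour satisfies
\begin{equation}\label{eq:low}
\Pr(\text{no edge of $E$ has priority }2)\le z^{|E|/2}.
\end{equation}
Reveal the labels one at a time and fix the set $Z$ of vertices that repeat an earlier label. Each vertex of $Z$ does so with conditional probability at most $s/M$. The other vertices have distinct labels and span at least $|E|-s|Z|$ edges of $E$. Applying~\ref{T2} to their earlier neighbours outside $Z$, we bound the probability in~\eqref{eq:low} by
\[
\sum_Z(s/M)^{|Z|}z^{|E|-s|Z|}=z^{|E|}\big(1+sz^{-s}/M\big)^s\le z^{|E|/2}.
\]

If $c$ gives the clique at least $h$ distinct labels, then by~\ref{T1} it has priority at most $1$ on at least $s^2/20$ edges. By~\eqref{eq:low}, the discarded colours comply with probability at most $z^{(r-j)s^2/40}$. Otherwise, $c$ has priority $0$ on a forest with at least $s/2$ edges, and they comply with probability at most $M^{-(r-j)s/2}$, which is smaller. By~\eqref{eq:local}, we get $\gamma_0(K_s)\ge\log(1/z)/60$.
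\end{proof}

\section{The $1$-statements for general families}\label{sec:one}

Fix $F\in\cF_0$. We give each edge of $K_n$ a uniformly random $r$-subset of $[u]$ as its list, independently of the other lists and of $G\coloneqq G_{n,p}$. It suffices to show that a.a.s.\ every colouring of $G$ from these lists has a monochromatic $F$.

\subsection{Some tools}

\begin{fact}\label{fact:cover}
Let $\eps>0$ be fixed and let $A_1,\dots,A_u\subseteq K_n$. Suppose that at least $\eps\binom n2$ pairs are each missing from at least $h$ of these graphs. Then the probability that $G$ has a colouring from the lists in which each colour $c$ is used only inside $A_c$ is at most
\[
\exp\bigg(-\frac{\eps pn^2}{3}\binom hr\binom ur^{-1}\bigg).
\]
The same holds conditionally on $S\subseteq G$, for any given graph $S$ with $o(n^2)$ edges.
\end{fact}

\begin{proof}
Each such pair $e\notin S$ is, independently and with probability at least $p\binom hr/\binom ur$, an edge of $G$ whose list contains only colours $c$ with $e\notin A_c$.
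\end{proof}

Given a hypergraph $\cH$ on the vertex set $E(K_n)$, possibly with repeated hyperedges, a density $\pi$, and a graph $A\subseteq K_n$, let
\[
\mu(A)\coloneqq\sum_{E\in\cH,\,E\subseteq A}\pi^{|E|}
\qquad\text{and}\qquad
\Delta\coloneqq\sum_{E,E'\in\cH,\,E\cap E'\ne\emptyset}\pi^{|E\cup E'|}.
\]
The second sum runs over ordered pairs, including the diagonal ones.

\begin{lemma}[Campos--Samotij~\cite{CS}]\label{lem:containers}
Let $0<\pi\le\delta\le1/2$. Every independent set $I$ of $\cH$ has a \emph{fingerprint} $S\subseteq I$ with $|S|\le\pi n^2/\delta$ and a \emph{container} $A\supseteq I$, determined by $S$, with $\mu(A)^2\le2\delta\pi n^2\Delta$.
\end{lemma}

\begin{proof}
By \cite[Theorem~B]{CS}, there are fingerprints of this size and containers $A$ whose $\pi$-random subset is independent with probability at least $(1-\pi)^{\delta|A|}\ge e^{-\delta\pi n^2}$. By Janson's inequality~\cite{JLR}, this probability is at most $\exp(-\mu(A)^2/(2\Delta))$.
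\end{proof}

Let $H$ be a graph with $e_H\ge2$ and $m_2(H)\le t$. Let $\Phi$ be the random hypergraph that includes the edge set of each embedding of $H$ into $K_n$ independently with probability $\theta\coloneqq n^2\sigma/(n^{v_H}\sigma^{e_H})$. By~\eqref{eq:rho}, we have $\theta\le1$.

\begin{lemma}\label{lem:sampled}
There is a $K=K(H)$ such that, for each $\beta\in(0,1)$ and all large $n$, the following holds with probability at least $3/4$. Every independent set of $\Phi$ has a fingerprint with at most $K\beta^{-2}n^2\sigma$ edges and a container into which $H$ has fewer than $\beta n^{v_H}$ embeddings.
\end{lemma}

\begin{proof}
Take $\pi=\sigma$. We have $\theta n^{v_H}=n^2\sigma^{1-e_H}\gg n^2$. By Chernoff's inequality and the union bound, a.a.s.\ every $A\subseteq K_n$ with at least $\beta n^{v_H}$ embeddings of $H$ satisfies $\mu(A)\ge\beta n^2\sigma/2$. By~\eqref{eq:rho},
\[
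\Ex\Delta\le n^2\sigma+O\bigg(\sum_{J\subseteq H,\,e_J\ge1}\frac{(n^2\sigma)^2}{n^{v_J}\sigma^{e_J}}\bigg)=O(n^2\sigma).
\]
Thus $\Delta\le K'n^2\sigma$ with probability at least $4/5$, for some $K'=K'(H)\ge1$. Now apply Lemma~\ref{lem:containers} with $\delta=\beta^2/(9K')$.
\end{proof}

\subsection{The exponential bound}

We prove the last assertion of Theorem~\ref{thm:main}, which together with Theorem~\ref{thm:KS} implies the upper bound in~\ref{item:exp}. Let $q\coloneqq\chi(F)-1$, fix $0<\eps<1/(4q)$, and let $r$ be large. Set $u\coloneqq r^2$ and $p\coloneqq C\sigma$, where $C\coloneqq(1/q-4\eps)^{-r}$.

Apply Lemma~\ref{lem:sampled} with $H=F$, noting that $F$-free graphs are independent in every outcome of $\Phi$. By the Erd\H{o}s--Simonovits supersaturation theorem, for some $K=K(F,\eps)\ge1$, every $F$-free graph has a fingerprint with at most $Kn^2\sigma$ edges and a container with at most $(1-1/q+\eps)\binom n2$ edges. Given any $u$ such containers, at least $\eps\binom n2$ pairs are missing from at least $h\coloneqq\lceil(1/q-2\eps)u\rceil$ of them. Moreover, $\binom hr/\binom ur\ge(1/q-3\eps)^r$.

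The classes of an $F$-free colouring have edge-disjoint fingerprints, all contained in $G$. By~\eqref{eq:sum} and Fact~\ref{fact:cover}, such a colouring exists with probability at most
\[
(eC)^{uKn^2\sigma}\exp\Big(-\frac\eps3\,C(1/q-3\eps)^rn^2\sigma\Big).
\]
This tends to zero, since $u\log(eC)$ is polynomial in $r$ whereas $C(1/q-3\eps)^r$ is exponential.\qed

\subsection{The polynomial bound}

Assume now that $H\coloneqq F^*$ is bipartite. We first show that large subgraphs of a random graph contain $H$ many times.

\begin{lemma}\label{lem:supersat}
There is a $D$ with $1\le D\le r^{O(1)}$ such that a.a.s.\ every $I\subseteq G_{n,D\sigma}$ with $|I|\ge Dn^2\sigma/(5r)$ admits at least $n^{v_H}\sigma^{e_H}$ embeddings of $H$.
\end{lemma}

\begin{proof}
We have $H\subseteq K_{v_H,v_H}$, and $\hom(K_{v,v},W)\ge\hom(K_2,W)^{v^2}$ for all $v$ and $W$. So every $n$-vertex graph with at least $n^2/(100r)$ edges admits at least $\beta n^{v_H}$ embeddings of $H$, where $\beta\coloneqq(50r)^{-v_H^2}/2$. Call $\Phi$ \emph{typical} if it satisfies the conclusion of Lemma~\ref{lem:sampled} for this $\beta$. Its containers then have fewer than $n^2/(100r)$ edges and its fingerprints have at most $Yn^2\sigma$ edges, where $2\le Y\le r^{O(1)}$. Put $D\coloneqq(100rY)^2$ and $N\coloneqq Dn^2\sigma/(10r)$.

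Fix a typical $\Phi$. If $G_{n,D\sigma}$ contains an independent set of $\Phi$ with at least $N+Yn^2\sigma$ edges, then it contains a fingerprint and at least $N$ further edges of the corresponding container. The expected number of its edges in a container is at most $N/10$. By~\eqref{eq:sum}, this event has probability at most $(eD)^{Yn^2\sigma}(e/10)^N=o(1)$.

Now sample $\Phi$ independently of $G_{n,D\sigma}$. If some $I$ violates the lemma, then it contains at most $n^2\sigma$ hyperedges of $\Phi$ in expectation. So, with probability at least $1/4$, the hypergraph $\Phi$ is typical and $I$ contains at most $2n^2\sigma$ of its hyperedges. Deleting an edge from each leaves an independent set of size at least $2N-2n^2\sigma\ge N+Yn^2\sigma$. By the previous paragraph, such an $I$ exists with probability $o(1)$.
\end{proof}

The next lemma is the main step. It uses a very sparse sample of $I$ to certify that many pairs are missing from $I$.

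\begin{lemma}\label{lem:cheap}
There are an $\eps\ge r^{-O(1)}$ and a family $\cA$ of $\exp(o(n^2\sigma))$ subgraphs of $K_n$, each missing at least $\eps n^2$ pairs, with the following property. A.a.s.\ every $F$-free $I\subseteq G_{n,D\sigma}$ with $|I|\ge Dn^2\sigma/(5r)$ is contained in a member of $\cA$.
\end{lemma}

\begin{proof}
Let $P\coloneqq E(F)\setminus E(H)$. If $P$ is empty, then a.a.s.\ there is no such $I$, by Lemma~\ref{lem:supersat}. So assume that $P\ne\emptyset$. Every $J\subseteq F$ with $v_J\ge3$ that contains an edge of $P$ is non-critical, and so $\rho(J)<0$. By~\eqref{eq:rho}, we can choose $\xi\in(0,1)$ so small that $\tau\coloneqq n^{-\xi}$ and $\pi\coloneqq\tau\sigma$ satisfy
\begin{equation}\label{eq:slack}
n^{v_J}\pi^{e_J}\ge n^{2+\xi}\pi\qquad\text{for all such }J.
\end{equation}
For a graph $R\subseteq K_n$, let $\cH_R$ have a hyperedge $\varphi(P)$ for each embedding $\varphi$ of $F$ into $K_n$ with $\varphi(H)\subseteq R$. Write $\mu_R$ and $\Delta_R$ for its parameters at density $\pi$. Put
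\[
\mu_0\coloneqq n^{v_F}\pi^{e_F}\qquad\text{and}\qquad\Delta_0\coloneqq5e_F^2D^{2e_F}\cdot\frac{\mu_0^2}{n^2\pi}.
\]

Let $\Delta^*$ be the expectation of $\Delta_R$, given $G_{n,D\sigma}$, when $R$ is a $\tau$-random subgraph of $G_{n,D\sigma}$. We claim that a.a.s.\ $\Delta^*\le\Delta_0$. This quantity is a sum over pairs of embeddings of $F$ whose overlap, viewed as a subgraph $J$ of $F$, contains an edge of $P$. The pairs with a given overlap $J$ contribute $O(\mu_0^2/(n^{v_J}\pi^{e_J}))$ in expectation. By~\eqref{eq:slack} and Markov's inequality, the overlaps with $v_J\ge3$ a.a.s.\ contribute at most $\mu_0^2/(n^2\pi)$ in total.

The remaining pairs arise from at most $2e_F^2$ ways of gluing two copies of $F$ along an edge of $P$. Gluing along an edge does not increase the $2$-density. Hence a.a.s., for each gluing, at most $2n^{2v_F-2}(D\sigma)^{2e_H}$ pairs send both copies of $H$ into $G_{n,D\sigma}$. Each of them contributes $\tau^{2e_H}\pi^{2|P|-1}$, and the claim follows.

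Assume that $\Delta^*\le\Delta_0$, that $G_{n,D\sigma}$ has at most $0.6Dn^2\sigma$ edges, and that the conclusion of Lemma~\ref{lem:supersat} holds. Given $I$ as in the statement, let $R$ be a $\tau$-random subgraph of $I$. Then $\Ex\mu_R(K_n)\ge\mu_0/2$ and $\Ex\Delta_R\le\Delta_0$. Moreover, $|R|>Dn^2\pi$ has superpolynomially small probability, while $\mu_R(K_n)/\mu_0\le n^{O(1)}$ always. So some $R\subseteq I$ with $|R|\le Dn^2\pi$ satisfies
\[
\frac{\mu_R(K_n)}{\mu_0}\ge\frac14+\frac{\Delta_R}{8\Delta_0}.
\]
By the AM--GM inequality,
\begin{equation}\label{eq:janson}
\mu_R(K_n)^2\ge\frac{\mu_0^2\Delta_R}{8\Delta_0}=\nu n^2\pi\Delta_R,\qquad\text{where }\nu\coloneqq\big(40e_F^2D^{2e_F}\big)^{-1}.
\end{equation}

Since $I$ is $F$-free and contains $R$, it is independent in $\cH_R$. Lemma~\ref{lem:containers} with $\delta=\nu/9$ gives a fingerprint $S$ with $O(n^2\pi)$ edges and a container $A\supseteq I$. By~\eqref{eq:janson}, we have $\mu_R(A)\le\mu_R(K_n)/2$, so at least half of the hyperedges meet $K_n\setminus A$. The Cauchy--Schwarz inequality gives
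\[
\frac{\mu_R(K_n)^2}{4}\le|K_n\setminus A|\cdot\pi^{2|P|}\sum_{e}\deg_{\cH_R}(e)^2\le|K_n\setminus A|\cdot|P|\,\pi\Delta_R.
\]
Using~\eqref{eq:janson} again, we get $|K_n\setminus A|\ge\eps n^2$, where $\eps\coloneqq\nu/(4|P|)$. Finally, $A$ is determined by the pair $(R,S)$, for which there are only $\exp(O(n^2\pi\log n))=\exp(o(n^2\sigma))$ possibilities.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}\ref{item:poly}]
With $D$ and $\eps$ as above, set $u\coloneqq\lceil4r^2/\eps\rceil$ and $p\coloneqq(u/r)D\sigma$. For each colour, the edges of $G$ whose lists contain it are distributed as $G_{n,D\sigma}$. A.a.s.\ each of these $u$ graphs satisfies Lemma~\ref{lem:cheap} and has at most $Dn^2\sigma$ edges, while $G$ has at least $0.45(u/r)Dn^2\sigma$ edges.

Consider an $F$-free colouring from the lists. The classes with fewer than $Dn^2\sigma/(5r)$ edges cover at most $0.2(u/r)Dn^2\sigma$ edges. So at least $u/(4r)$ colours $c$ have larger classes, each contained in some $A_c\in\cA$. Put $A_c\coloneqq K_n$ for the other colours. On average, a pair is missing from at least $2\eps\cdot u/(4r)\ge2r$ of the graphs $A_c$. Hence at least $(r/u)\binom n2$ pairs are missing from at least $r$ of them.

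By Fact~\ref{fact:cover}, a fixed such sequence $A_1,\dots,A_u$ accommodates a colouring with probability $\exp(-\Omega(n^2\sigma))$. There are only $\exp(o(n^2\sigma))$ sequences, so $c_1(\cF,r)\le uD/r\le r^{O(1)}$.
\end{proof}

\section{Proof of the Multiplicity Lemma}\label{sec:mult}

In this section, $F$ is strictly $2$-balanced, with $v$ vertices, $k$ edges, and $m_2(F)=t$. The idea is that, in any colour class, the number of ways in which a pair completes $F$ behaves like a Poisson variable. The colour can only be used on pairs where this number is zero, and there are too few such pairs.

\subsection{A counting lemma}

A bipartite graph with parts $X,Y$ is \emph{$(\eps,p)$-regular} if the density between any $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$ is within $\eps p$ of the density between $X$ and $Y$.

\begin{thm}[Conlon--Gowers--Samotij--Schacht~\cite{CGSS}]\label{thm:CGSS}
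For every strictly $2$-balanced $H$ and all $\delta,d>0$, there is an $\eps>0$ such that, for each $\eta>0$ and $p\gg n^{-1/m_2(H)}$, the following holds a.a.s. Suppose that $(X_a)_{a\in V(H)}$ are disjoint vertex sets of size $N\ge\eta n$ and that $m\ge dpN^2$. For each $ab\in E(H)$, take an $(\eps,p)$-regular subgraph of $G_{n,p}$ with $m$ edges between $X_a$ and $X_b$. Then $H$ has $(1\pm\delta)(m/N^2)^{e_H}N^{v_H}$ embeddings into the union of these graphs that send each $a$ into $X_a$.
\end{thm}

Given a graph $R$ and an equipartition $V_1,\dots,V_M$ of its $n$ vertices, put $N\coloneqq n/M$. Define $W_R(i,i')\coloneqq e_R(V_i,V_{i'})/(pN^2)$ for $i\ne i'$ and $W_R(i,i)\coloneqq0$. For $\psi\colon V(H)\to[M]$, let $\emb_\psi(H,R)$ count the embeddings of $H$ into $R$ that send each $a$ into $V_{\psi(a)}$.

\begin{lemma}\label{lem:count}
Fix $\zeta>0$, an integer $w$, and finitely many strictly $2$-balanced graphs $H$ with $m_2(H)<t$. Let $p=\Theta(\sigma)$. A.a.s., for every decomposition of $G_{n,p}$ into $w$ graphs, there is an equipartition with $1/\zeta\le M=O(1)$ parts such that each of these graphs $R$ and each $H$ satisfy
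\[
\sum_{\psi\colon V(H)\to[M]}\Big|\emb_\psi(H,R)-p^{e_H}N^{v_H}\prod_{ab\in E(H)}W_R\big(\psi(a),\psi(b)\big)\Big|\le\zeta p^{e_H}n^{v_H}.
\]
\end{lemma}

\begin{proof}
Choose $d,\delta$ small and take $\eps$ from Theorem~\ref{thm:CGSS}. Apply the sparse regularity lemma~\cite{Koh} to all $w$ graphs simultaneously, with many parts and a parameter much smaller than $\eps$ and $d$. Remove at most one vertex from each part to make the sizes equal. Split every regular pair of every graph at random into pieces with exactly $\lceil dpN^2\rceil$ edges and one smaller remainder. Since $pN^2\gg N$, we may assume that all pieces are $(\eps,p)$-regular.

For each injective $\psi$ and each choice of pieces for the edges of $H$, possibly from different graphs, Theorem~\ref{thm:CGSS} shows that the number of embeddings is within a factor $1\pm2\delta$ of the value predicted by the densities. Every two parts span $(1+o(1))pN^2$ edges of $G_{n,p}$. Hence both these counts and their predictions sum to at least $(1-\zeta/10)p^{e_H}n^{v_H}$. On the other hand, both the number of all embeddings of $H$ into $G_{n,p}$ and the sum of all predictions are at most $(1+o(1))p^{e_H}n^{v_H}$. So the embeddings and predictions not yet accounted for total at most $(\zeta/2)p^{e_H}n^{v_H}$, and the lemma follows.
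\end{proof}

\subsection{Completions of a pair}

Fix an edge $ab$ of $F$ and let $F^-\coloneqq F-ab$. Let $\alpha$ be the number of automorphisms of $F$ that fix $a$ and $b$. A \emph{completion} of an ordered pair $(x,y)$ is the image of an embedding of $F^-$ that sends $a,b$ to $x,y$. Let $H_m$ consist of $m$ copies of $F^-$ that share $a$ and $b$ and are otherwise disjoint.

\begin{claim}\label{claim:Hm}
There is an $m_0=m_0(F)\ge1$ such that, for all $m\ge m_0$, the graph $H_m$ is strictly $2$-balanced and $m_2(H_m)<t$.
\end{claim}

\begin{proof}
Note that $(e_X-1)/(v_X-2)=t+\rho(X)/(v_X-2)$ and that $\rho(H_m)=-1$. Let $X\subsetneq H_m$ have at least three vertices. If $X$ contains $a$ and $b$, and $X_i$ is its part in the $i$th copy, then $\rho(X)=-1+\sum_i\rho(X_i+ab)\le-1$. Since $X$ has fewer vertices than $H_m$ or a smaller value of $\rho$, its ratio is smaller than that of $H_m$. Otherwise, every $2$-connected subgraph of $X$ lies in one copy of $F^-$. Then $m_2(X)\le\max\{m_2(F^-),1\}$, which is less than $t-1/(m(v-2))$ for large $m$.
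\end{proof}

\begin{claim}\label{claim:overlap}
Fix $m$ and let $p=\Theta(\sigma)$. A.a.s.\ $G_{n,p}$ contains only $o(n^2)$ sequences of $m$ distinct completions of a common pair in which some two completions share a further vertex.
\end{claim}

\begin{proof}
Choose the pair and add the completions one at a time. One that meets the previous ones in $J\subseteq F^-$, where $a,b\in V(J)$, multiplies the expected count by $O(n^{\rho(J+ab)/t})$. This is $O(1)$, and it is $o(1)$ unless $v_J=2$ or $J=F^-$.

Consider the first completion with $v_J>2$. The graph $F-\{a,b\}$ is connected, as otherwise $\rho(F)=0$ would be the sum of the negative values of $\rho$ on two proper subgraphs. So if $J=F^-$, then this completion would lie inside, and hence equal, a single earlier one. Thus $J\ne F^-$, and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of the Multiplicity Lemma]
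Let $p\coloneqq C\sigma$, where $C^{k-1}=K\log u/\omega$ for a large $K=K(F)$. Give $G\coloneqq G_{n,p}$ random lists as in Section~\ref{sec:one}. Choose a large $m_1$ with $m_1-m_0$ odd, and then a small $\zeta$, both depending on $F$, $C$, $u$, and $\omega$. A.a.s.\ $G$ satisfies Lemma~\ref{lem:count}, with $w=2u$ and the graphs $H_m$, and Claim~\ref{claim:overlap}, for all $m_0\le m\le m_1$. Also, a.a.s.\ $G$ has at most $pn^2$ edges, and each list appears on $(1+o(1))p|X||Y|/\binom ur$ edges between any disjoint sets $X,Y$ of linear size.

Suppose that such a $G$ has an $F$-free colouring from the lists. Split the class of each colour $c$ at random into $R_c$ and $Q_c$. As $pn^2\gg n$, we may assume that $e_{R_c}(X,Y)=e_{Q_c}(X,Y)+o(pn^2)$ for all disjoint $X,Y$. Apply Lemma~\ref{lem:count} to these $2u$ graphs and write $W_c\coloneqq W_{R_c}$. An edge whose list is contained in $T$ receives a colour from $T$. So $W_1,\dots,W_u$ become a $(u,r)$-profile when their diagonal entries are changed to one. Therefore,
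\begin{equation}\label{eq:omega}
\sum_c\hom(F,W_c)\ge\omega-uk/M\ge\omega/2.
\end{equation}

Let $Y_c(x,y)$ be the number of completions of $(x,y)$ in $R_c$ and define
\[
\lambda_c(i,i')\coloneqq\frac{p^{k-1}N^{v-2}}{\alpha}\sum_{\substack{\psi\colon V(F)\to[M]\\ \psi(a)=i,\ \psi(b)=i'}}\ \prod_{a'b'\in E(F^-)}W_c\big(\psi(a'),\psi(b')\big)\le C^{k-1}.
\]
By Lemma~\ref{lem:count} and Claim~\ref{claim:overlap}, for $m_0\le m\le m_1$,
\begin{equation}\label{eq:moments}
\sum_{i,i'}\bigg|\sum_{(x,y)\in V_i\times V_{i'}}\binom{Y_c(x,y)}{m}-N^2\frac{\lambda_c(i,i')^m}{m!}\bigg|\le\big(\zeta C^{m(k-1)}+o(1)\big)n^2.
\end{equation}
By the Bonferroni inequalities, the indicator of $Y\ge m_0$ is at least
\[
\sum_{m=m_0}^{m_1}(-1)^{m-m_0}\binom{m-1}{m_0-1}\binom Ym.
\]
If we replace $\binom Ym$ by $\lambda^m/m!$ and let $m_1\to\infty$, this sum converges, uniformly in $\lambda\le C^{k-1}$, to $\Pr(Z\ge m_0)$, where $Z$ is Poisson with mean $\lambda$. Further, $\Pr(Z<m_0)\le2^{m_0}\Ex2^{-Z}=2^{m_0}e^{-\lambda/2}$.

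Let $U_c$ be the graph of pairs that have no completion in $R_c$, in either order. It is determined by $R_c$ and it contains $Q_c$. By~\eqref{eq:moments} and the choice of $m_1$ and $\zeta$, all but at most $\omega M^2/(4u)$ ordered pairs $(i,i')$ with $i\ne i'$ satisfy
\[
d_c(i,i')\coloneqq e_{U_c}(V_i,V_{i'})/N^2\le2^{m_0+1}e^{-\lambda_c(i,i')/2}\qquad\text{for all }c.
\]
Call these pairs \emph{good} and put $q_c(i,i')\coloneqq e_{Q_c}(V_i,V_{i'})=(W_c(i,i')+o(1))pN^2$. By~\eqref{eq:omega},
\[
\sum_c\sum_{(i,i')\text{ good}}q_c(i,i')\lambda_c(i,i')\ge\frac{p^kn^v}{\alpha}\Big(\frac\omega2-\frac\omega4-o(1)\Big)\ge\frac{K\log u}{5\alpha}\,pn^2.
\]
Using, for each unordered pair, the good ordering with the larger value of $\lambda_c$, and the bound $d_c\le2$ if neither ordering is good, we obtain
\begin{equation}\label{eq:unlikely}
\prod_c\prod_{i<i'}d_c(i,i')^{q_c(i,i')}\le\big(2^{m_0+1}u^{-K/(20\alpha)}\big)^{pn^2}.
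\end{equation}

It remains to show that a.a.s.\ $G$ does not contain edge-disjoint graphs $R_c,Q_c$, with at most $pn^2$ edges in total, that satisfy $Q_c\subseteq U_c$ and~\eqref{eq:unlikely} for some equipartition with $O(1)$ parts. We may discard the edges of $Q_c$ inside the parts. There are $e^{O(n)}$ choices for the partition and the numbers $q_c(i,i')$. By~\eqref{eq:sum}, the sum of $p^{\sum_c|R_c|}$ over all choices of $R_1,\dots,R_u$ is at most $(eu)^{pn^2}$. Given these choices, the expected number of choices for $Q_1,\dots,Q_u$ is at most
\[
\prod_{c,\,i<i'}\frac{(pN^2d_c)^{q_c}}{q_c!}\le\prod_{c,\,i<i'}e^{pN^2/u}(ud_c)^{q_c}\le(eu)^{pn^2}\prod_{c,\,i<i'}d_c^{q_c},
\]
where we suppressed the argument $(i,i')$. By~\eqref{eq:unlikely}, the whole expectation is at most $e^{O(n)}\big(2^{m_0+1}e^2u^{2-K/(20\alpha)}\big)^{pn^2}$. Since $u\ge2$, this tends to zero if $K$ is large in terms of $F$.
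\end{proof}

\subsection{The remaining upper bounds}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:bipartite}]
Take $u=r$. By~\eqref{eq:profile}, the edge densities in a profile sum to at least $1/3$. By convexity, $\sum_c\hom(F,W_c)\ge r(3r)^{-\sid(F)}$. The Multiplicity Lemma gives $c_1(F,r)^{k-1}=O(r^{\sid(F)-1}\log r)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:rates}]
Take $u\coloneqq2kr^2$ and fix a $(u,r)$-profile. For each unordered pair $\{i,i'\}$, possibly with $i=i'$, rank the colours in increasing order of $W_c(i,i')$. If $c$ has rank $h$, let $y_c(i,i')\coloneqq\max\{h-r,0\}/u$. Applying~\eqref{eq:profile} to the $h$ lowest colours gives
\begin{equation}\label{eq:rank}
W_c(i,i')\ge\frac{y_c(i,i')^r}{3u}.
\end{equation}

Choose $c\in[u]$ and $\psi\colon V(F)\to[M]$ uniformly at random. On the image of any given edge of $F$, the value of $y_c$ is zero with probability $r/u$. Moreover, the positive values contribute at most $u^{-1}\log(u^u/u!)\le1$ to the expectation of $\log(1/y_c)$. Hence all $k$ values are positive with probability at least $1-1/(2r)$. Conditionally on this, the sum of $\log(1/y_c)$ over the edges has expectation at most $k(1+1/r)$. By~\eqref{eq:rank} and Jensen's inequality,
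\[
\sum_c\hom(F,W_c)\ge\frac u2\,(3u)^{-k}e^{-k(r+1)}.
\]
The Multiplicity Lemma gives $\gamma_1(F)\le k/(k-1)\le3/2$.

Finally, let $F=C_k$ and let $r$ be large. Let $T_c\subseteq[M]^2$ be the set of pairs on which $c$ is among the $u/k$ highest colours. Let $Z_c$ be the set of pairs on which its rank is at most $u/(200k^3)$. By averaging, some $c$ satisfies $|T_c|-100k^2|Z_c|\ge M^2/(2k)$. In particular, $|T_c|\ge M^2/(2k)$ and $|Z_c|\le M^2/(100k^2)$. Repeatedly deleting elements of low degree, we find a nonempty $X\subseteq[M]$ in which every element has at least $M/(4k)$ neighbours in $T_c[X]$.

Consider the random walk with $k-1$ steps in $T_c[X]$, started at a uniformly random element of $X$. Each walk has probability at most $(4k/M)^k$, and each pair of endpoints has probability at most $(4k/M)^2$. So the endpoints form a pair of $Z_c$ with probability less than $1/2$, and at least $\frac12(M/(4k))^k$ walks have endpoints that do not. Each of these closes to a homomorphic image of $C_k$ with $y_c\ge1-2/k$ on $k-1$ edges and $y_c\ge1/(400k^3)$ on the last one. As $(1-2/k)^{k-1}\ge1/9$, inequality~\eqref{eq:rank} yields
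\[
\hom(C_k,W_c)\ge\tfrac12(12ku)^{-k}(3600k^3)^{-r}.
\]
By the Multiplicity Lemma, $\gamma_1(C_k)\le\log(3600k^3)/(k-1)$.
\end{proof}

\end{document}
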